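# Σ⁰₂-separation implies Σ⁰₁-induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that the finite cohesiveness principle implies $\mathrm I\Sigma^0_1$ over $\mathrm{RCA}_0^*$. We show that separation for bounded $\Sigma^0_2$ sets already suffices, with an optimal bound on the size of the instance. This hypothesis is strictly weaker: even full $\Sigma^0_2$-separation does not imply finite cohesiveness over $\mathrm{WKL}_0$. We also show that finite cohesiveness does not imply $\Sigma^0_2$-separation, and hence does not imply COH, over $\mathrm{WKL}_0+\neg\mathrm B\Sigma^0_2$. These results answer both questions in Sun's paper.

## 1. Introduction

We consider the following principles.

- **COH:** for every sequence of sets $(R_k)$ there is an unbounded set $H$ such that, for each $k$, either $H\subseteq^*R_k$ or $H\subseteq^*R_k^c$. Here $\subseteq^*$ is inclusion up to a bounded set.
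- **Sep:** any two disjoint $\Sigma^0_2$-definable sets are separated by a $\Delta^0_2$-definable set.

Let $\mathrm{COH}(\ell)$ be COH for sequences of length $\ell$, and let $\mathrm{Sep}(\ell)$ be Sep for subsets of $[0,\ell)$. Write fin-COH for $\forall\ell\,\mathrm{COH}(\ell)$ and fin-Sep for $\forall\ell\,\mathrm{Sep}(\ell)$. Let $\mathrm I^0_1$ be the intersection of all $\Sigma^0_1$-definable cuts. Thus $\mathrm I\Sigma^0_1$ says that every number belongs to $\mathrm I^0_1$.

### Previous results

Belanger [1] proved that COH and Sep are equivalent over $\mathrm{RCA}_0+\mathrm B\Sigma^0_2$. Fiori-Carones, Kołodziejczyk and Kowalik [5] showed that COH implies Sep over $\mathrm{RCA}_0^*$. The main theorem of Sun [9] is
$$\mathrm{RCA}_0^*+\text{fin-COH}\vdash \mathrm I\Sigma^0_1 .$$
Sun also proved that $\mathrm{RCA}_0+\mathrm B\Sigma^0_2\vdash\text{fin-COH}$ and that $\mathrm{WKL}_0\nvdash\text{fin-Sep}$.

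Following a suggestion of Yokoyama, Kołodziejczyk and Sun [8, remark at the end of §3] refined the main theorem: over $\mathrm{RCA}_0^*$, $\mathrm{COH}(\ell)$ implies $\ell\in\mathrm I^0_1$. The original argument needed $\mathrm{COH}(2^\ell)$ for this conclusion.

These results leave open the two questions of [9].

1. Does Sep imply $\mathrm I\Sigma^0_1$ over $\mathrm{RCA}_0^*$?
2. (Yokoyama) Does $\mathrm{RCA}_0+\neg\mathrm B\Sigma^0_2+\text{fin-COH}$ imply COH?

### New results

The first question has a positive answer, even for bounded sets.

**Theorem A.** *$\mathrm{RCA}_0^*$ proves that $\mathrm{Sep}(2^b)$ implies $b\in\mathrm I^0_1$. In particular,*
$$\mathrm{RCA}_0^*+\text{fin-Sep}\vdash\mathrm I\Sigma^0_1 .$$

The bound is optimal. In contrast to the case of cohesiveness, the exponential cannot be removed.

**Theorem B.** *There is a model of $\mathrm{RCA}_0^*$ in which $\mathrm I^0_1$ is not closed under exponentiation and $\mathrm{Sep}(2^b)$ holds for every $b\in\mathrm I^0_1$.*

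The next theorem shows that Theorem A strictly strengthens Sun's theorem. It also shows that $\mathrm B\Sigma^0_2$ cannot be dropped from Belanger's equivalence.

**Theorem C.** *There is a model of $\mathrm{WKL}_0+\neg\text{fin-COH}$ in which every arithmetically definable set is $\Delta^0_2$. In particular, $\mathrm{WKL}_0+\mathrm{Sep}\nvdash\text{fin-COH}$.*

Finally, Yokoyama's question has a negative answer.

**Theorem D.** *$\mathrm{WKL}_0+\neg\mathrm B\Sigma^0_2+\text{fin-COH}$ does not prove Sep, and hence does not prove COH.*

Over $\mathrm{RCA}_0^*$ we therefore have
$$\mathrm{COH}\to\text{fin-COH}\to\text{fin-Sep}\to\mathrm I\Sigma^0_1,\qquad \mathrm{COH}\to\mathrm{Sep}\to\text{fin-Sep}.$$
By Theorems C and D and Sun's results, these implications and their composites are the only ones between two of the five principles, even over $\mathrm{WKL}_0+\neg\mathrm B\Sigma^0_2$.

### Conventions and standard facts

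Definitions may use number parameters. An *$M$-finite* object is one coded in $M$, and we identify it with its code. Sets are coded by binary expansion, so a proper superset has a larger code. We use the following facts; see [6, §2] and [7].

**(F1)** $\mathrm{RCA}_0^*$ proves $\mathrm B\Sigma^0_1$. If $I$ is a $\Sigma^0_1$ cut in $(M,\mathcal X)\models\mathrm{RCA}_0^*$, then $\mathcal X$ contains an increasing function $f\colon I\to M$ with cofinal range.

**(F2)** (Chong–Mourad [3]) In such a model, any two disjoint bounded $\Sigma^0_1$ sets are separated by an $M$-finite set.

**(F3)** For $n\ge1$, the $\Delta^0_n$ sets of a model of $\mathrm B\Sigma^0_n+\exp$ form a model of $\mathrm{RCA}_0^*$.

We also recall the argument of [1, 5] that derives separation from cohesiveness.

**Lemma 1** ($\mathrm{RCA}_0^*$). *For disjoint $\Sigma^0_2$ sets $A_0,A_1$ there is a function $\gamma\colon\mathbb N^2\to2$ such that, whenever $y\in A_v$, we have $\gamma(y,z)=v$ for all large $z$. Hence $\mathrm{COH}(\ell)\to\mathrm{Sep}(\ell)$ and $\mathrm{COH}\to\mathrm{Sep}$.*

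*Proof.* Write $A_v=\{y:\exists u\forall w\,\delta_v(y,u,w)\}$ with $\delta_v$ bounded. Let $m_v(y,z)$ be the least $u\le z$ with $\forall w\le z\,\delta_v(y,u,w)$, or $z+1$ if there is none. If $y\in A_v$, then $m_v(y,\cdot)$ is bounded, while $m_{1-v}(y,\cdot)$ tends to infinity by $\mathrm B\Sigma^0_1$. Put $\gamma(y,z)=0$ iff $m_0(y,z)<m_1(y,z)$.

If $H$ is cohesive for the sets $R_y=\{z:\gamma(y,z)=0\}$, then $\{y:H\subseteq^*R_y\}$ is a $\Delta^0_2$ separator. ∎

## 2. Proof of Theorem A

In Cantor space, the Baire category theorem shows that no $\mathbf\Delta^0_2$ set separates the eventually $0$ sequences from the eventually $1$ sequences. We adapt this example to a cut.

Let $(M,\mathcal X)\models\mathrm{RCA}_0^*$, let $I$ be a $\Sigma^0_1$ cut, and let $b\notin I$. Identify the numbers below $2^b$ with binary strings of length $b$. For $v<2$ put
$$A_v=\{x<2^b:\ \exists i\in I\ \forall j\in I\ (j\ge i\to x(j)=v)\}.$$
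These are disjoint $\Sigma^0_2$ sets. Suppose that $\mathrm{Sep}(2^b)$ holds. Then $[0,2^b)=C_0\cup C_1$ for some $\Sigma^0_2$ sets $C_v$ with $C_v\cap A_v=\emptyset$.

**Coding the sets $C_v$.** Write $C_v=\{x:\exists u\forall w\,\delta_v(x,u,w)\}$ with $\delta_v$ bounded, and take $f$ from (F1). The condition
$$\exists u\le f(i)\ \forall w\le f(j)\ \delta_v(x,u,w)$$
divides $[0,2^b)\times I\times I$ into two bounded $\Sigma^0_1$ sets. By (F2), it agrees on this domain with membership in an $M$-finite set $E_v$. By $\mathrm B\Sigma^0_1$, for $x<2^b$,
$$x\in C_v\iff\exists i\in I\ \forall j\in I\ \ \langle x,i,j\rangle\in E_v. \tag{1}$$

**Good intervals.** For $p<q\le b$, call $[p,q)$ *good* if, for each $v<2$ and each $x<2^b$ that is constantly $v$ on $[p,q)$,
$$\forall i\le p\ \exists j<q\ \ \langle x,i,j\rangle\notin E_v .$$
This is a bounded condition. If $p\in I$ and $q\notin I$, then $[p,q)$ is good. Indeed, any such $x$ belongs to $A_v$, hence not to $C_v$, and (1) applies.

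For $p\le b$, let $h(p)$ be the least $q$ such that $[p,q)$ is good, or $b$ if there is none. If $p\in I$, then $[p,h(p))$ is good. Moreover $h(p)\in I$, since otherwise $h(p)-1\notin I$ and $[p,h(p)-1)$ would also be good.

**An alternating string.** Define $p_0=0$ and $p_{m+1}=h(p_m)$ for $m<b$. This recursion is bounded by $b$, so it is available in $\mathrm I\Delta_0+\exp$. The sequence increases strictly until it reaches $b$. Define $x<2^b$ by
$$x(j)=m\bmod 2\qquad\text{for }p_m\le j<p_{m+1}.$$

Choose $v$ with $x\in C_v$, and let $i\in I$ be a witness in (1). Take $m$ with $p_m\le i<p_{m+1}$, and take $m'\in\{m+1,m+2\}$ of parity $v$. Since $I$ is closed under $h$, the interval $[p_{m'},p_{m'+1})$ is good and has both endpoints in $I$. The string $x$ is constantly $v$ on it, and $i\le p_{m'}$. Hence $\langle x,i,j\rangle\notin E_v$ for some $j\in I$, contradicting the choice of $i$. ∎

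**Corollary 2.** *For each $n\ge1$, over $\mathrm{RCA}_0^*+\mathrm B\Sigma^0_n$, separation of disjoint bounded $\Sigma^0_{n+1}$ sets by $\Delta^0_{n+1}$ sets implies $\mathrm I\Sigma^0_n$.*

*Proof.* Apply Theorem A to the model in (F3). Its $\Sigma^0_1$ and $\Sigma^0_2$ sets are the original $\Sigma^0_n$ and $\Sigma^0_{n+1}$ sets, respectively. ∎

For $n\ge2$ the collection hypothesis cannot be omitted, since $\mathrm B\Sigma^0_2$ fails in the model of Theorem C.

## 3. Thin sets

For the rest of the paper, fix a countable nonstandard $N\models\mathrm{PA}$ and a nonstandard $a\in N$. Sizes and probabilities are computed in $N$.

For $2\le r\in N$, call $P\subseteq N$ *$r$-thin* if, for every nonstandard $c$, it is contained in an $N$-finite set of size at most $r^c$. *Thin* means $2$-thin. Equivalently, $P$ has $N$-finite covers of size at most $c$ for every nonstandard $c$. A sequence $\omega\to N$ is $r$-thin if its range is.

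The set $\omega$ is thin, and thin sets are $r$-thin. The $r$-thin sets are closed under subsets, finite unions, finite products, and images under $N$-definable functions. If $P$ is $r$-thin, so is the set $P^{<\omega}$ of sequences from $P$ of standard length. These facts hold because every nonstandard number exceeds the square of some nonstandard number.

Call a set *tame* if it is the union of a thin family of $N$-finite sets. Thin sets and $N$-finite sets are tame, and tame sets are bounded in $N$.

**Lemma 3.**

(a) *If $P$ is thin, there are $N$-finite sets $E_0\supseteq E_1\supseteq\cdots\supseteq P$ such that every sequence of $N$-finite sets $Q_j\subseteq E_j$ $(j\in\omega)$ is thin.*

(b) *If $T$ is tame, there is a thin sequence of $N$-finite sets $U_0\supseteq U_1\supseteq\cdots\supseteq T$ such that every $N$-finite superset of $T$ contains some $U_j$. In particular, $\bigcap_jU_j=T$.*

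(c) *A relation on an interval $[0,d)$ is tame if it is first-order definable over $[0,d)$ from tame relations and $N$-definable relations.*

*Proof.* (a) By countability, choose nonstandard $c_0\ge c_1\ge\cdots$ coinitial in $N\setminus\omega$. Take covers $E_j$ of $P$ with $|E_j|\le c_j$, and intersect them to make them decreasing. For each $k\in\omega$, all the $Q_j$ belong to $\{Q_0,\dots,Q_{k-1}\}\cup\mathcal P(E_k)$. This set has size at most $k+2^{c_k}$, so $(Q_j)$ is thin.

(b) Write $T=\bigcup P$ with $P$ thin, and take $E_j$ from (a). List all $N$-finite supersets of $T$ as $X_0,X_1,\dots$, and put
$$U_j=\bigcup\{A\in E_j:A\subseteq X_0\cap\dots\cap X_j\}.$$
The sequence is decreasing, it is thin by (a), and $T\subseteq U_j\subseteq X_j$.

(c) Closure under unions, intersections, products and projections follows from the closure properties of thin sets. Closure under complements follows from (b), since $[0,d)\setminus T=\bigcup_j([0,d)\setminus U_j)$. ∎

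## 4. Proof of Theorem B

Write $a^\omega=\{x:\exists n\in\omega\ x<a^n\}$, and fix a nonstandard $c\le\log_2a$.

A *node* is an $N$-finite sequence $\rho$ with $|\rho|\le c$ and $\rho(i)<a^{i+1}$ for all $i<|\rho|$. There are fewer than $2^a$ nodes. Identify the nodes of length $c$, in lexicographic order, with an interval $[0,d)$. The length-$c$ extensions of a node $\rho$ then form a subinterval $[\rho]$.

In this section, a *tree* is a set of nodes of standard length that consists of a stem and some of its extensions, and contains all intermediate nodes. A subset of a tree is *dense* if it contains an extension of every node of the tree. A tree $T$ is *fat* if it is tame and each $\sigma\in T$ has, for some $n\in\omega$, an $N$-finite set of at least $a^{|\sigma|+1}/c^n$ immediate successors in $T$.

The next lemma writes a thin sequence along all branches while preserving many dense sets.

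**Lemma 4.** *Let $T$ be fat with nonempty stem $\sigma_*$. Put $K=a^{|\sigma_*|}$ and let $1\le\ell\le2^K$. Let $D\subseteq[0,\ell)\times T$ be tame, with every section $D_y$ dense in $T$. Let $t\colon\omega\to[0,c)$ be thin. Then there is an $N$-finite function $h$ from nodes to $[0,c)$ such that*
$$T'=\{\rho\in T:\ h(\rho{\restriction}i)=t(i)\text{ whenever }|\sigma_*|<i\le|\rho|\}$$
*is fat and every $D_y\cap T'$ is dense in $T'$.*

*Proof.* Write $D=\bigcup\mathcal B$ with $\mathcal B$ thin. Cover $\mathcal B$ by an $N$-finite set $E$ with $|E|\le c$.

Work in $N$ and choose $h$ uniformly at random. Consider tuples $(B,y,\sigma,w)$ where $B\in E$, $y<\ell$, $\sigma$ is a node, and $w\colon[0,c]\to[0,c)$. There are at most $2^{3K}$ tuples.

Fix one tuple. For each immediate successor $\tau$ of $\sigma$ that has an extension in the section $B_y$, let $\rho_\tau$ be the least such extension. Let $X$ count those $\tau$ for which
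$$h(\rho_\tau{\restriction}i)=w(i)\quad\text{whenever }|\sigma|<i\le|\rho_\tau|.$$
For different $\tau$ these events involve disjoint sets of nodes, so they are independent. Chernoff's bound gives $\Pr(X<\mathbb EX/2)\le e^{-\mathbb EX/8}$. We can therefore fix $h$ such that $X\ge\mathbb EX/2$ for every tuple with $\mathbb EX\ge24K$.

Now let $\sigma\in T'$ and $y<\ell$. Take an $N$-finite set $S$ of at least $a^{|\sigma|+1}/c^n$ immediate successors of $\sigma$ in $T$, where $n\in\omega$. For $B\in E$, let $S_B$ consist of the members of $S$ with an extension in $B_y$. By density, the sets $S_B$ with $B\in\mathcal B$ cover $S$. The sets $S_B$ of size less than $|S|/c$, for $B\in E$, do not cover $S$. Hence $|S_B|\ge|S|/c$ for some $B\in\mathcal B$.

Since $B_y$ is $N$-finite and contained in $T$, its nodes have length at most some $L\in\omega$. Choose $w$ agreeing with $t$ on $[0,L]$. For the tuple $(B,y,\sigma,w)$,
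$$\mathbb EX\ge a^{|\sigma|+1}/c^{n+L+1}\ge24K.$$
So $X\ge a^{|\sigma|+1}/c^{n+L+2}$. Every $\tau$ counted by $X$ lies in $T'$ and has the extension $\rho_\tau\in D_y\cap T'$. This proves density and the branching requirement. Finally, $T'$ is tame by Lemma 3(c). ∎

For an $N$-finite set $P$, a *$P$-interval* is an interval $[p,q)$ where $p<q$ are consecutive elements of $P$.

**Proposition 5.** *There is a cut $J\subseteq[0,d)$ with the following properties.*

(i) *$J$ is closed under adding the size of $[\rho]$, for every node $\rho$ of nonstandard length.*

(ii) *Let $(x_y)_{y<\ell}$ be an $N$-finite family of functions $[0,d)\to2$, where $1\le\ell\le2^{a^n}$ for some $n\in\omega$. Then there is an $N$-finite $P\subseteq[0,d)$, with $P\cap J$ cofinal in $J$, such that each $x_y$ is either eventually constant on $J$ or nonconstant on every sufficiently late $P$-interval in $J$.*

*Proof.* List the families in (ii) as $(x^m_y)_{y<\ell_m}$, for $m\in\omega$. List all pairs $(k,y)$ with $k\in\omega$ and $y<\ell_k$, so that the $m$-th pair has $k\le m$.

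We construct fat trees $T_0\supseteq T_1\supseteq\cdots$ and tame relations $D^m$. We maintain that $D^k_y\cap T_m$ is dense in $T_m$ for all $k<m$ and $y<\ell_k$. Let $T_0$ consist of all nodes of standard length.

At stage $m$, let $D^m_y$ consist of the $\sigma\in T_m$ such that either

- $x^m_y$ is constant on $[\sigma]$, or
- $x^m_y$ is nonconstant on $[\rho]$ for every $\rho\in T_m$ extending $\sigma$.

Each $D^m_y$ is dense in $T_m$, and $D^m$ is tame by Lemma 3(c). By successive extensions, choose $\sigma_m\in T_m$ such that

- some $\tau_m\in T_m$ has $[\tau_m]$ entirely to the left of $[\sigma_m]$;
- $\sigma_m$ extends a member of $D^k_y$, where $(k,y)$ is the $m$-th pair;
- $\ell_0+\dots+\ell_m\le2^{a^{|\sigma_m|}}$.

Take $(U_i)$ from Lemma 3(b) for $T_m$. By thinness, there is an $N$-finite list $(V_e)_{e<c}$ containing every $U_i$. Let $t(i)$ be the least index of $U_i$ in this list. Then $t$ is thin. Apply Lemma 4 to the part of $T_m$ above $\sigma_m$, to the restrictions of all the $D^k_y$ with $k\le m$, and to $t$. This gives a function $h$ and the tree $T_{m+1}$, with stem $\sigma_m$.

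Put $s=\bigcup_m\sigma_m$ and $J=\bigcup_m[0,\min[\sigma_m])$. For $m\ge1$, the interval $[\tau_m]$ lies between $\min[\sigma_{m-1}]$ and $\min[\sigma_m]$. As $\tau_m$ has standard length, $J$ is a cut satisfying (i).

To prove (ii), fix $m$ and use the objects $h,U_i,V_e,t$ of stage $m$. The set
$$W=\{\rho\supseteq\sigma_m:\ \rho\in V_{h(\rho\restriction i)}\text{ whenever }|\sigma_m|<i\le|\rho|\}$$
is $N$-finite and contains $T_{m+1}$. Let $P$ consist of the numbers $\min[\rho]$ for the maximal nodes $\rho$ of $W$. These nodes have disjoint intervals, so every $P$-interval begins with such an interval $[\rho]$. For every $k>m$ we have $\tau_k\in W$, so $P$ meets $[\tau_k]$. Thus $P\cap J$ is cofinal in $J$.

For standard $i>|\sigma_m|$, we have $s{\restriction}i\in T_{m+1}\subseteq W$, and $[s{\restriction}i]$ contains a final segment of $J$. A maximal node $\rho$ of $W$ with $\min[\rho]\in[s{\restriction}i]$ must extend $s{\restriction}i$. It therefore belongs to $V_{t(i)}=U_i$.

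Given $y<\ell_m$, some initial segment $\sigma$ of $s$ lies in $D^m_y$. If $x^m_y$ is constant on $[\sigma]$, it is eventually constant on $J$. Otherwise the $N$-finite set of nodes
$$\{\rho:\ \rho\not\supseteq\sigma\ \text{ or }\ x^m_y\text{ is nonconstant on }[\rho]\}$$
contains $T_m$. It therefore contains $U_i$ for some $i>\max(|\sigma|,|\sigma_m|)$. By the previous paragraph, $x^m_y$ is nonconstant on every $P$-interval beginning in $[s{\restriction}i]$. ∎

*Proof of Theorem B.* In $N$, put $f(0)=d$ and $f(j+1)=2^{f(j)}$. Let $M_J$ be the downward closure of $f[J]$. It is a proper cut closed under exponentiation, so it satisfies $\mathrm B\Sigma_1+\exp$. Equip it with its $\Delta_1$ sets. By (F3) this gives a model of $\mathrm{RCA}_0^*$, in which $J=\{j:f(j)\text{ exists}\}$ is a $\Sigma^0_1$ cut.

Let $\ell=2^b$ with $b\in a^\omega$, and let $A_0,A_1\subseteq[0,\ell)$ be disjoint $\Sigma^0_2$ sets. Take $\gamma$ from Lemma 1. By (F2), there is a coded family $(x_y)_{y<\ell}$ with $x_y(j)=\gamma(y,f(j))$ for $j\in J$. The $\Sigma^0_2$ set
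$$C=\{y<\ell:x_y\text{ is eventually }0\text{ on }J\}$$
contains $A_0$ and misses $A_1$. Take $P$ from Proposition 5(ii). A number $y<\ell$ lies outside $C$ iff $x_y$ takes the value $1$ on every sufficiently late $P$-interval in $J$. This condition is also $\Sigma^0_2$. Hence $\mathrm{Sep}(2^b)$ holds, and Theorem A gives $a^\omega\subseteq\mathrm I^0_1$.

Conversely, let $e\le c$ be nonstandard, and let $\lambda$ be the size of $[\rho]$ for $|\rho|=e$. By (i), $\{j:j\lambda\in J\}$ is a $\Sigma^0_1$ cut. It lies below $d/\lambda\le a^{e^2}$. Since $e$ was arbitrary, $\mathrm I^0_1=a^\omega$. This cut contains $a$ but not $2^a$. ∎

## 5. Adding sets while controlling Σ⁰₂ definability

Theorems C and D use the same first-order model. As in Chong, Slaman and Yang [4], we arrange that $\omega$ is $\Sigma_2$-definable, so that constructions need only $\omega$ steps.

Let $\exists w\,\delta(e,w)$, with $\delta$ bounded, be the usual truth definition for $\Sigma_1$ sentences. In $N$, put $g(0)=a$, and let $g(n+1)$ be the least $z>2^{g(n)}$ such that
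$$\forall e\le g(n)\ \big(\exists w\,\delta(e,w)\to\exists w<z\ \delta(e,w)\big).$$
Let $M=\bigcup_{n\in\omega}[0,g(n))$. This is a proper $\Sigma_1$-elementary cut of $N$, closed under exponentiation. By underspill it satisfies $\mathrm B\Sigma_2$, and hence $\mathrm I\Sigma_1$.

The recursion step for $g$ is a Boolean combination of $\Sigma_1$ conditions, so it is absolute between $M$ and $N$. Also, $g(n)\in M$ only for $n\in\omega$. Thus $\omega$ and $g{\restriction}\omega$ are $\Sigma_2$-definable in $M$.

For any sequence $t\colon\omega\to M$, call a relation $R$ on $M$ a *$\Sigma(t)$ relation* if, for some $\Sigma_2$ formula $\varphi$,
$$R(x)\iff\exists n\in\omega\ \ M\models\varphi(x,t{\restriction}n).$$
A *$\Sigma(t)$-sequence* is a function $\omega\to M$ with $\Sigma(t)$ graph. We write $(t,u)$ for the pointwise pairing of two sequences, so $\Sigma(t)\cup\Sigma(u)\subseteq\Sigma(t,u)$.

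**Lemma 6.**

(a) *$\Sigma(t)$ contains the $\Sigma_2$ relations and the graph of $t$. It is closed under $\wedge$, $\vee$ and $\exists$.*

(b) *If $\Phi$ is a partial function with $\Sigma(t)$ graph and $u(n+1)=\Phi(n,u(n))$ for all $n\in\omega$, then $u$ is a $\Sigma(t)$-sequence.*

(c) *Every $\Sigma(t)$ set is the union of an increasing $\Sigma(t)$-sequence of $M$-finite sets.*

(d) *If $t$ is $r$-thin, then every $\Sigma(t)$-sequence is $r$-thin. If $t$ is thin, then every $\Sigma(t)$ set is tame.*

*Proof.* We may assume that $\varphi(x,\sigma)$ is preserved when $\sigma$ is extended. Part (a) follows.

Moreover, if $R(i,x)$ is $\Sigma(t)$, then so is "$n\in\omega\wedge\forall i<n\,R(i,x)$". Indeed, one initial segment of $t$ serves for all $i<n$, and $\mathrm B\Sigma_2$ absorbs the bounded quantifier. Quantifying over the sequence $\langle u(0),\dots,u(n)\rangle$ now gives (b).

For (c), write $\varphi$ as $\exists w\,\pi$ with $\pi\in\Pi_1$, and put
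$$R_n=\{x<g(n):\exists m\le n\ \exists w<g(n)\ \pi(x,t{\restriction}m,w)\}.$$
This is a $\Sigma_2$ function of $t{\restriction}n$ in $M$.

By absoluteness, $R_n$ is also an $N$-definable function of $t{\restriction}n$. So $(R_n)$ is $r$-thin whenever $t$ is. If $R$ is the graph of a sequence $u$, each value $u(k)$ can be read off from $k$ and some $R_n$. This proves (d). ∎

Call $Z\subseteq M$ *$t$-low* if $(M,Z)\models\mathrm I\Sigma_1(Z)$ and every $\Sigma_2(Z)$ relation is $\Sigma(t)$. The empty set is $t$-low for every $t$, and a $t$-low set is $(t,u)$-low for every $u$.

The next lemma adapts the usual method of deciding the jump in blocks; compare [1, 2, 7].

**Lemma 7.** *Let $Z$ be $t$-low.*

(a) *Let $Y$ be a $\Delta_1(Z)$ relation and $u$ a $\Sigma(t)$-sequence. Suppose that the sets $Y_n=\{x:Y(u(n),x)\}$ are unbounded in $M$ and decreasing. Then there is an unbounded $H$ such that $H\subseteq^*Y_n$ for all $n\in\omega$ and $Z\oplus H$ is $t$-low.*

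(b) *Every infinite $\Delta_1(Z)$ binary tree $T$ has a path $H$ such that $Z\oplus H$ is $t$-low.*

*Proof.* Let $\theta(e,\sigma)$ say that machine $e$, with oracles $Z$ and the binary string $\sigma$, halts within $|\sigma|$ steps and queries only positions below $|\sigma|$. This relation is $\Delta_1(Z)$ and is preserved when $\sigma$ is extended.

If all initial segments of $H$ are $M$-finite, put $K^H=\{e:\exists z\,\theta(e,H{\restriction}z)\}$. By the normal form theorem, every $\Sigma_1(Z\oplus H)$ set is the preimage of $K^H$ under an elementary function.

It suffices to make $K^H\cap[0,g(n))$ a $\Sigma(t)$-sequence of $M$-finite sets. Then bounded $\Sigma_1(Z\oplus H)$ sets are $M$-finite, which gives induction. Also, the complement of $K^H$ is $\Sigma(t)$, so all $\Sigma_2(Z\oplus H)$ relations are $\Sigma(t)$.

(a) Start with the empty string $\sigma_0$. Given $\sigma_n$, consider the $M$-finite sets $K\subseteq[0,g(n))$ for which there is a string $\rho\supseteq\sigma_n$ such that

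- every new $1$ of $\rho$ is at a position in $Y_n$;
- $\rho$ has a $1$ at some position $\ge g(n)$;
- $\theta(e,\rho)$ holds for all $e\in K$.

These sets $K$ form a nonempty bounded $\Sigma_1(Z)$ collection. Let $K_n$ be its member with the largest code, and let $\sigma_{n+1}$ be the least corresponding $\rho$. This step is $\Sigma_2(Z)$ in $\sigma_n,u(n),g(n)$. By Lemma 6(b), $(K_n)$ is a $\Sigma(t)$-sequence.

Let $H$ have characteristic function $\bigcup_n\sigma_n$. It is unbounded. Since the $Y_n$ decrease, all its elements from $|\sigma_n|$ onwards lie in $Y_n$. Clearly $K_n\subseteq K^H$. If $e\in K^H$ and $e<g(n)$, then a long initial segment of $H$ witnesses that $K_n\cup\{e\}$ is in the collection. By maximality, $e\in K_n$.

(b) Call $(\sigma,L)$ a *condition* if $T$ contains arbitrarily long $\rho\supseteq\sigma$ with $\neg\theta(e,\rho)$ for all $e\in L$. Since these requirements on $\rho$ pass to initial segments extending $\sigma$, being a condition is $\Pi_1(Z)$.

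Start with $(\sigma_0,L_0)=(\emptyset,\emptyset)$. By $\mathrm B\Sigma_1(Z)$, there are conditions $(\sigma,L)$ with $\sigma\supseteq\sigma_n$, $|\sigma|=g(n)$ and $L_n\subseteq L\subseteq[0,g(n))$. Among them, choose $(\sigma_{n+1},L_{n+1})$ with $L$ largest and then $\sigma$ least. Again this gives a $\Sigma(t)$-sequence.

Let $H=\bigcup_n\sigma_n$. Then $L_{n+1}$ misses $K^H$. If $e<g(n)$ and $e\notin K^H$, the initial segments of $H$ show that $(\sigma_{n+1},L_{n+1}\cup\{e\})$ is a condition. Hence $L_{n+1}=[0,g(n))\setminus K^H$. ∎

In both remaining proofs we build sets $Z_{i+1}=Z_i\oplus H_i$ for $i\in\omega$, each satisfying $\mathrm I\Sigma_1(Z_i)$. We let $\mathcal X$ consist of the sets that are $\Delta_1(Z_i)$ for some $i$. Then $(M,\mathcal X)\models\mathrm{RCA}_0$, and every $\Sigma^0_2$ relation is $\Sigma_2(Z_i)$ for some $i$. Since $M$ is countable, the usual bookkeeping treats every instance that appears. In particular, Lemma 7(b) lets us ensure $\mathrm{WKL}_0$.

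## 6. Proof of Theorem C

Towsner [10] showed that any subset of a countable model of $\mathrm{RCA}_0$ can be made $\Delta^0_2$ while preserving $\mathrm I\Sigma^0_1$. We must make all $\Sigma^0_2$ sets $\Delta^0_2$ while leaving one instance of fin-COH unsolved.

**A generic sequence.** Suppose that $t\colon\omega\to M$ is thin and $R$ is $\Sigma(t)$. Then $R$ is tame by Lemma 6(d). Take $(U_j)$ from Lemma 3(b), and put $t'(j)=[0,g(j))\setminus U_j$. This is a thin sequence in $M$, and $M\setminus R=\bigcup_jt'(j)$ is $\Sigma(t')$.

Each class $\Sigma(t)$ is countable. So there is a nonempty countable family $\mathcal T$ of thin sequences in $M$, closed under pairing, such that
$$t\in\mathcal T,\ R\in\Sigma(t)\quad\Longrightarrow\quad\neg R\in\Sigma(t')\text{ for some }t'\in\mathcal T. \tag{2}$$

By meeting countably many dense sets, choose $s\colon\omega\to[0,a)$ that is *generic* in the following sense. For every $t\in\mathcal T$ and every $\Sigma(t)$ set $W\subseteq[0,a)^{<\omega}$, some $s{\restriction}n$ either belongs to $W$ or has no extension in $W$. Note that $(s,t)$ is $a$-thin for every $t\in\mathcal T$.

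**Claim.** *If $t\in\mathcal T$ and $R$ is $\Sigma(s,t)$, then $\neg R$ is $\Sigma(s,t')$ for some $t'\in\mathcal T$.*

*Proof.* Write $R(x)\iff\exists n\in\omega\ W(x,s{\restriction}n)$, where $W\subseteq M\times[0,a)^{<\omega}$ is $\Sigma(t)$ and is preserved when its second argument is extended. The relation
$$V(x,\sigma)\iff\exists\rho\supseteq\sigma\ W(x,\rho)$$
is $\Sigma(t)$. By genericity, $\neg R(x)$ holds iff $\neg V(x,s{\restriction}n)$ holds for some $n\in\omega$. Now apply (2) to $V$. ∎

**Making sets $\Delta^0_2$.** Call $Z$ *admissible* if it is $(s,t)$-low for some $t\in\mathcal T$. Let $Z$ be admissible and let $C$ be $\Sigma_2(Z)$. By the Claim, there is one $t\in\mathcal T$ such that $Z$ is $(s,t)$-low and both $C$ and $M\setminus C$ are $\Sigma(s,t)$.

Let $(C_n)$ and $(D_n)$ be the approximations to $C$ and $M\setminus C$ from Lemma 6(c). Viewing numbers as $M$-finite sets, apply Lemma 7(a) to
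$$Y_n=\{x:C_n\subseteq x\text{ and }D_n\cap x=\emptyset\}.$$
We obtain an unbounded $H$ with $Z\oplus H$ admissible. If $y\in C$, then $y\in x$ for all large $x\in H$. If $y\notin C$, then $y\notin x$ for all large $x\in H$. Hence $C$ is $\Delta_2(H)$.

**The model.** Say that a number *extends* $\sigma\in[0,a)^{<\omega}$ if its base-$a$ digits, starting from the lowest, begin with $\sigma$. Apply Lemma 7(a) with $Z=\emptyset$ and $Y_n=\{x:x\text{ extends }s{\restriction}n\}$. This gives an unbounded set $H_*$ such that $Z_0=\emptyset\oplus H_*$ is admissible.

Starting from $Z_0$ and using only admissible sets, build $(M,\mathcal X)\models\mathrm{WKL}_0$ in which every $\Sigma^0_2$ set is $\Delta^0_2$. The $\Sigma^0_2$ relations are then closed under negation and existential quantification. So every arithmetically definable set is $\Delta^0_2$.

**Failure of fin-COH.** By $\mathrm I\Sigma^0_1$, the increasing enumeration of $H_*$ is total. Let $f(i)$ be its $i$-th value reduced modulo $a^a$. For each $m\in\omega$, the number $f(i)$ extends $s{\restriction}m$ for all large $i$. Consider the sets
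$$R_U=\{i:f(i)\in U\},\qquad U\subseteq[0,a^a)\ \ M\text{-finite}.$$
They form an instance of fin-COH. Suppose that $G\in\mathcal X$ is cohesive for it, and put
$$Q_n=\{f(i):i\in G,\ i\ge g(n)\}\qquad(n\in\omega).$$
Each $Q_n$ is $M$-finite by $\mathrm I\Sigma^0_1$, and $n\mapsto Q_n$ has a $\Sigma^0_2$ graph. So $(Q_n)$ is a $\Sigma(s,t)$-sequence for some $t\in\mathcal T$. By Lemma 6(d), it is $a$-thin.

We next show that $|Q_n|\ge a$ for every $n$. The set of $\sigma\in[0,a)^{<\omega}$ extended by no member of $Q_n$ is $\Sigma_2$. It contains no initial segment of $s$, because $G$ is unbounded. By genericity, it contains no extension of some $s{\restriction}m$. Thus $Q_n$ contains an extension of each of the $a$ immediate successors of $s{\restriction}m$.

Choose a nonstandard $c$ with $a^c<2^{a-1}$. Cover $\{Q_n:n\in\omega\}$ by an $N$-finite family $E$ with $|E|\le a^c$. We may assume that all members of $E$ are subsets of $[0,a^a)$ of size at least $a$.

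A random $U\subseteq[0,a^a)$ contains or misses a given member of $E$ with probability at most $2^{1-a}$. Hence some $U$ splits every member of $E$, and the code of this $U$ lies in $M$. Since $U$ splits every $Q_n$, both $G\cap R_U$ and $G\setminus R_U$ are unbounded. This contradicts cohesiveness. ∎

## 7. Proof of Theorem D

In this section, call $Z$ *admissible* if it is $t$-low for some thin sequence $t$ whose range is bounded in $M$. Such sequences are closed under pairing.

**Making $\mathrm B\Sigma^0_2$ fail.** Choose nonstandard $a\ge c_0\ge c_1\ge\cdots$ coinitial in $N\setminus\omega$. The sequence $\langle n,c_n\rangle$ is thin and bounded. Apply Lemma 7(a) with $Z=\emptyset$ and
$$Y_n=\{x:n\le (x\bmod a)<c_n\}.$$
We obtain an unbounded $H$ with $Z_0=\emptyset\oplus H$ admissible. Since $\bigcap_n[n,c_n)=\emptyset$, the set $H$ meets each of the $a$ residue classes in a bounded set. Thus $\mathrm B\Sigma_2(H)$ fails.

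**Solving instances of fin-COH.** Let $Z$ be $t$-low, with $t$ thin and bounded. Let $(R_k)_{k<\ell}$ be $\Delta_1(Z)$, with $\ell\ge1$. Put
$$f(x)=\{k<\ell:x\in R_k\},\qquad p_n=f(g(n)).$$
Then $(p_n)$ is a $\Sigma(t)$-sequence, so it is thin. Take sets $E_j$ from Lemma 3(a) for its range.

Enumerate $[0,\ell)$ externally as $k_0,k_1,\dots$. By a diagonal argument, choose standard $n_0<n_1<\cdots$ such that, for each $j$, all the sets $p_{n_i}$ with $i\ge j$ agree on $k_0,\dots,k_j$. Put
$$Q_j=\{p\in E_j:\ p\subseteq[0,\ell)\text{ and }p\text{ agrees with }p_{n_j}\text{ on }k_0,\dots,k_j\}.$$
The sequence $Q=(Q_j)$ is decreasing, thin, and bounded by $2^{2^\ell}$.

The set $Y_j=\{x:f(x)\in Q_j\}$ contains $g(n_i)$ for all $i\ge j$, so it is unbounded. Since $Z$ is $(t,Q)$-low, Lemma 7(a) gives an unbounded $H$ with $Z\oplus H$ admissible and $H\subseteq^*Y_j$ for all $j$. Each $Y_j$ lies inside $R_{k_j}$ or inside its complement. Hence $H$ is cohesive.

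Starting from $Z_0$ and using only admissible sets, we therefore obtain
$$(M,\mathcal X)\models\mathrm{WKL}_0+\neg\mathrm B\Sigma^0_2+\text{fin-COH}.$$

**Failure of Sep.** Recall that $M$ itself satisfies $\mathrm B\Sigma_2$. Fix a universal $\Pi_1$ formula $\pi(p,y,v,\sigma,u)$, with index $p$. A *candidate for $(p,b)$* is a tuple $\langle x,v,\sigma,u\rangle$ such that
$$x\le b,\qquad v<2,\qquad \sigma<b,\qquad \pi(p,\langle p,b,x\rangle,v,\sigma,u).$$
Go through the candidates for $(p,b)$ in increasing order. *Accept* a candidate if no previously accepted candidate has the same $x$ or the same $\sigma$.

By $\mathrm I\Sigma_1$, the candidates below any bound form an $M$-finite set, which is a $\Sigma_2$ function of $p$, $b$ and the bound. So acceptance is well defined and $\Sigma_2$, and the accepted candidates below any bound form an $M$-finite set. For $v<2$ put
$$A_v=\{\langle p,b,x\rangle:\text{some }\langle x,v,\sigma,u\rangle\text{ is accepted for }(p,b)\}.$$
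These are disjoint $\Sigma_2$ sets.

Suppose that a $\Delta^0_2$ set contains $A_0$ and misses $A_1$. Its characteristic function $\chi$ equals $1-v$ on $A_v$, and has a $\Sigma(t)$ graph for some bounded $t$. Choose $p\in M$ such that
$$\chi(y)=v\iff\exists n\in\omega\ \exists u\ \pi(p,y,v,t{\restriction}n,u).$$
Since $t$ is bounded and $a>\omega$, some $b\in M$ exceeds the codes of all the $t{\restriction}n$.

No candidate for $(p,b)$ of the form $\langle x,v,t{\restriction}n,u\rangle$ is accepted. Otherwise $y=\langle p,b,x\rangle$ would satisfy both $y\in A_v$ and $\chi(y)=v$.

Every $x\le b$ occurs in a candidate of this form. That candidate is rejected, although its component $t{\restriction}n$ is not the $\sigma$ of any accepted candidate. Hence every $x\le b$ is the first component of an accepted candidate.

By $\mathrm B\Sigma_2$, these accepted candidates are bounded in $M$. Sending each $x$ to the corresponding $\sigma$ gives an $M$-finite injection from $[0,b]$ into $[0,b)$, which is impossible. So Sep fails in $(M,\mathcal X)$, and by Lemma 1 so does COH. ∎
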